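\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Schubert varieties beyond intersection number one]{Intersections of Schubert Varieties in a Finite Factor Beyond Intersection Number One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bercovici, Collins, Dykema, Li, and Timotin proved that three Schubert varieties in a finite factor have a common point if the corresponding Littlewood-Richardson coefficient equals one. We prove the converse for all tame Schubert problems. These include every problem with intersection number two, and every problem on three flags for subspaces of dimension at most three. In any II$_1$ factor with separable predual, a tame problem can be solved for all flags if and only if its intersection number is one. On the other hand, it can always be solved with an arbitrarily small loss of dimension.

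For continuous geometries the classification is complete. A Schubert problem with positive intersection number, tame or not and on any number of flags, can be solved in every continuous geometry over $\C$ if and only if that number is one.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\A$ be a factor of type II$_1$, with its trace scaled so that $\tau(1)=n$. A flag in $\A$ is a chain $\mathcal E=(E_j)_{j=0}^n$ of projections with $\tau(E_j)=j$. A set $I=\{I(1)<\dots<I(r)\}\subset\{1,\dots,n\}$ determines the Schubert variety $S(\mathcal E,I)$, whose elements are the projections $P\in\A$ with
\[
\tau(P)=r,\qquad \tau(P\wedge E_{I(\ell)})\ge\ell,\quad \ell=1,\dots,r.
\]
We attach to $I$ the Young diagram with rows $n-r+\ell-I(\ell)$. A \emph{Schubert problem} is a list $I_1,\dots,I_m$ of sets of cardinality $r$ whose diagrams have $r(n-r)$ boxes altogether. For generic flags in $\C^n$, the intersection
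\begin{equation}\label{eq:int}
S(\mathcal E^1,I_1)\cap\dots\cap S(\mathcal E^m,I_m)
\end{equation}
is finite. Its cardinality $c$ is the \emph{intersection number}, a Littlewood-Richardson coefficient when $m=3$. We assume throughout that $c\ge1$.

The problem is \emph{solvable} in $\A$ if (\ref{eq:int}) is nonempty for all flags in $\A$. It is \emph{approximately solvable} if, for all flags and all $\varepsilon>0$, some projection $P$ of trace $r$ satisfies $\tau(P\wedge E^p_{I_p(\ell)})\ge\ell-\varepsilon$ for all $p$ and $\ell$. For $m=3$ these are, in a fixed factor, the properties P$_n$ and AP$_n$ of B.~Collins and K.~Dykema \cite{CD}, who asked whether every Horn triple has the first one. Either property implies the corresponding Horn inequality. The Horn inequalities were established for all finite factors in \cite{BCDLT} by means of the following result.

\begin{thm}[\cite{BCDLT}]\label{th:old}
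A problem with $m=3$ and $c=1$ is solvable in every finite factor.
\end{thm}

Much less is known when $c>1$. The problem $I_1=I_2=I_3=\{2,4,6\}$, for which $n=6$ and $c=2$, is approximately solvable \cite{CD}. Its solvability would produce an invariant projection for every operator in a corner of $\A$ \cite[Section 7]{BCDLT}. Operators without nontrivial invariant projections were recently constructed in the hyperfinite factor \cite{OpenAI}, and then by T.-K. Chan \cite{Chan} in every II$_1$ factor with separable predual. This particular problem is therefore not solvable in these factors. Our purpose is to see how far the hypothesis $c=1$ is necessary in general.

Replace each box in the diagrams of a problem by a rectangle with $s$ rows and $t$ columns. The result is a problem on subspaces of dimension $sr$ in $\C^{sr+t(n-r)}$. Its intersection number $c(s,t)$ is a polynomial in $t$ \cite{DW02}, whose degree we denote by $d(s)$. We call the problem \emph{tame} if $d(2)=2d(1)$, and \emph{wild} otherwise. We will see that a problem is tame whenever $d(1)\le1$.

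\begin{thm}\label{th:converse}
Let $\A$ be a II$_1$ factor with separable predual. A tame Schubert problem is solvable in $\A$ if and only if $c=1$.
\end{thm}

The existence of solutions does not require separability, and the number of flags is arbitrary.

\begin{thm}\label{th:exist}
In every II$_1$ factor, problems with $c=1$ are solvable, and tame problems are approximately solvable.
\end{thm}

\begin{cor}\label{cor:small}
Assume that $c=2$, or that $m=3$, $c\ge2$, and $\min\{r,n-r\}\le3$. Then the problem is approximately solvable in every II$_1$ factor, and it is solvable in no II$_1$ factor with separable predual.
\end{cor}

The proof of Theorem \ref{th:old} uses only the lattice of projections and its dimension function, so the question is equally natural in von Neumann's continuous geometries. By a \emph{continuous geometry over $\C$} we mean the lattice of principal right ideals of a continuous ring, as defined in Section 1. The projection lattice of a II$_1$ factor is an example. In this setting we can treat all problems.

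\begin{thm}\label{th:geom}
A Schubert problem is solvable in every continuous geometry over $\C$ if and only if $c=1$.
\end{thm}

One would like to remove tameness from Theorems \ref{th:converse} and \ref{th:exist}, and we have not been able to do so. Our counterexample in a factor applies to some wild problems as well (Theorem \ref{th:iso}). For the others, the geometry used in Theorem \ref{th:geom} is built from division rings rather than from a factor.

Section 1 translates Schubert problems into questions about representations of a quiver. Section 2 recalls the decomposition of a problem into real, isotropic, and wild factors. In Section 3 we construct solutions by a specialization argument which applies to arbitrarily degenerate flags. The counterexamples depend on the first factor which is not real. This factor is isotropic in Section 4 and wild in Section 5. The main results are deduced in Section 6, which ends with two examples.

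We rely throughout on the theory of generic representations due to A.~Schofield \cite{Sch} and to H.~Derksen and J.~Weyman \cite{DW}. The approximation in Section 3 extends the almost invariant subspaces of \cite{CD}, and is related to the amenability of tame quivers studied by G.~Elek \cite{Elek} and S.~Eckert \cite{Eck}. Proposition \ref{prop:common} is close to the description by C.~Paquette and J.~Weyman \cite{PW} of the category perpendicular to an isotropic root. The interpolation in Section 5 is an algebraic form of the overlap gap method from random optimization; see \cite{Gam}.

\section{Flags and Representations}

A \emph{continuous ring} will be a simple, non-artinian, von Neumann regular $\C$-algebra $\U$ which is complete in the metric given by a rank function. Finitely generated projective right $\U$-modules will be called \emph{spaces}, and their finitely generated submodules \emph{subspaces}. The rank function extends to a dimension function on spaces, which we rescale when convenient. We use the following standard facts \cite{Good}.
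\begin{enumerate}
\item Kernels, images, and cokernels of maps between spaces are spaces. Exact sequences of spaces split, and dimension is additive.
\item Spaces of equal dimension are isomorphic. A space $V$ has subspaces of every dimension in $[0,\dim V]$.
\item A countable, upward directed family of subspaces has a least upper bound, whose dimension is the supremum of the dimensions.
\end{enumerate}
The operators affiliated with a II$_1$ factor $\A$ form a continuous ring $\U$, and $P\mapsto P\U$ identifies the projections of $\A$ with the subspaces of $\U$; see \cite[Chapter 8]{Luck}. Flags and Schubert varieties make sense in any space of dimension $n$.

Let $Q$ be a quiver without oriented cycles. An arrow $a$ has tail $ta$ and head $ha$. A \emph{representation} $X$ consists of spaces $X_v$ at the vertices and maps $X_a:X_{ta}\to X_{ha}$. Its dimension $\dim X$ is the real vector $(\dim X_v)_v$. Representations by finite dimensional complex vector spaces will be called \emph{finite}. If $R$ is finite and $X$ is of either kind, then $\Hom(R,X)$ and $\Ext(R,X)$ are the kernel and cokernel of
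\[
d_{R,X}:\bigoplus_v R_v^*\otimes X_v\to\bigoplus_a R_{ta}^*\otimes X_{ha},\qquad
(\varphi_v)\mapsto(X_a\varphi_{ta}-\varphi_{ha}R_a).
\]
The usual six term exact sequences hold, so $\Ext$ is right exact. Moreover,
\begin{equation}\label{eq:euler}
\dim\Hom(R,X)-\dim\Ext(R,X)=\langle\dim R,\dim X\rangle,
\end{equation}
where $\langle x,y\rangle=\sum_v x_vy_v-\sum_a x_{ta}y_{ha}$. We write $R\perp X$ if both $\Hom$ and $\Ext$ vanish. We also set $|x|=\sum_v|x_v|$.

The quiver of a Schubert problem is a star with center $o$ and $m$ arms
\[
(p,1)\to(p,2)\to\dots\to(p,n)=o,\qquad p=1,\dots,m.
\]
Define
\[
\alpha_{(p,j)}=j,\qquad\beta_{(p,j)}=\#(I_p\cap\{1,\dots,j\}),\qquad\gamma=\alpha-\beta.
\]
The condition on the number of boxes says that $\langle\beta,\gamma\rangle=0$.

\begin{lem}\label{lem:dict}
Normalize $\dim\U=n$. The problem is solvable in the geometry of $\U$ if and only if every representation of dimension $\alpha$ has a subrepresentation of dimension $\beta$. It is approximately solvable if every such representation has subrepresentations with dimensions arbitrarily close to $\beta$.
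\end{lem}

\begin{proof}
Flags define a representation whose maps are inclusions. If $Y$ is a subrepresentation of dimension $\beta$, then $Y_o$ belongs to (\ref{eq:int}). If $|\dim Y-\beta|\le\varepsilon$, we enlarge or shrink $Y_o$ to dimension $r$, and the required inequalities hold up to $2\varepsilon$.

Conversely, let $X$ have dimension $\alpha$, and identify $X_o$ with $\U$. Proceeding from the center outward, choose flags such that $E^p_j$ contains the image of $X_{(p,j)}$. If $P$ belongs to (\ref{eq:int}), then $P\cap E^p_j$ has codimension at most $\gamma_{(p,j)}$ in $E^p_j$. The preimage of $P$ in $X_{(p,j)}$ thus has dimension at least $\beta_{(p,j)}$. Proceeding toward the center, choose in each preimage a subspace of exactly this dimension which contains the image of the preceding one.
\end{proof}

\section{Stable Decompositions and Tame Problems}

All representations in this section are finite, and $Q$ is any quiver without oriented cycles. We denote by $\Rep(\beta)$ the vector space of representations of dimension $\beta$. Open sets are Zariski open and, except in Section 5, invariant under change of bases. We write $\beta\perp\gamma$ if generic representations of these dimensions satisfy $W\perp Z$.

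A \emph{Schur root} is the dimension $\delta$ of a representation with only scalar endomorphisms. We call it \emph{real}, \emph{isotropic}, or \emph{wild} according as $\langle\delta,\delta\rangle$ is $1$, $0$, or negative. In the real case this representation is unique and has no self-extensions; it is called \emph{exceptional}.

A \emph{weight} is a rational linear functional $\theta$ on dimension vectors. A representation $M$ is $\theta$-\emph{semistable} if $\theta(\dim M)=0$ and $\theta(\dim M')\le0$ for all $M'\subset M$. These representations form an abelian category, closed under extensions, whose simple objects are the $\theta$-\emph{stable} ones. If $W\perp Z$, then (\ref{eq:euler}) shows that $Z$ is semistable for $\langle\dim W,\cdot\rangle$, and that $W\perp M$ for each stable factor $M$ of $Z$. The same holds for $W$ and the weight $-\langle\cdot,\dim Z\rangle$.

The results we need are collected below. Apart from the additional references given, they can be found in \cite[Sections 2--4]{DW}.

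\begin{thm}\label{th:facts}
\begin{enumerate}
\item \cite{Sch} If $\Ext$ vanishes for generic representations of dimensions $\beta$ and $\gamma$, then a generic representation of dimension $\beta+\gamma$ has a subrepresentation of dimension $\beta$. It can be chosen so that it and the quotient lie in prescribed dense open sets.
\item For $\langle\beta,\gamma\rangle=0$, let $\beta\circ\gamma$ be the dimension of the span of the functions $Z\mapsto\det d_{W,Z}$ on $\Rep(\gamma)$, with $W\in\Rep(\beta)$. A generic representation of dimension $\beta+\gamma$ has exactly $\beta\circ\gamma$ subrepresentations of dimension $\beta$ \cite{DSW}. If $\beta\circ\gamma=1$, then $s\beta\circ t\gamma=1$ for all $s,t\ge1$.
\item \cite{King} If $M$ is $\theta$-semistable, there is $R\perp M$ such that $\langle\dim R,\cdot\rangle$ agrees with a positive multiple of $\theta$ on the support of $M$.
\item If a generic representation of dimension $\beta$ is $\theta$-semistable, the dimensions of its stable factors give the \emph{$\theta$-stable decomposition} $\beta=\sum_{j=1}^hb_j\beta_j$. The $\beta_j$ are linearly independent Schur roots, and $b_j=1$ if $\beta_j$ is wild. They can be ordered so that $\beta_i\circ\beta_j=1$ and $\langle\beta_j,\beta_i\rangle\le0$ for $i<j$. In the decomposition of $s\beta$, each wild $\beta_j$ is replaced by $s\beta_j$, and the other multiplicities are multiplied by $s$.
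\item If $\beta\perp\gamma$ and $\theta=-\langle\cdot,\gamma\rangle$ in {\rm(4)}, then
\[
\beta\circ t\gamma=\prod_{j=1}^h\binom{(\beta_j\circ t\gamma)+b_j-1}{b_j}.
\]
Here $\beta_j\circ t\gamma$ is a polynomial in $t$ of degree $1-\langle\beta_j,\beta_j\rangle$, the dimension of the moduli space of stable representations \cite{King,DW02}.
\item \cite{PW} Every isotropic Schur root $\delta$ equals $\dim G_1+\dim G_2$ for exceptional representations satisfying $G_1\perp G_2$, $\Hom(G_2,G_1)=0$, and $\dim\Ext(G_2,G_1)=2$. In particular, $\delta\perp\delta$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:one}
Assume that $\beta\perp\gamma$. Then $\beta\circ\gamma=1$ if and only if there are dense open sets $U\subset\Rep(\beta)$ and $U'\subset\Rep(\gamma)$ such that $W\perp Z$ for all $W\in U$ and $Z\in U'$.
\end{lem}

\begin{proof}
We have $\beta\circ\gamma=1$ exactly when $\det d_{W,Z}=f(W)g(Z)$ for some polynomials $f,g$. Such a factorization provides $U$ and $U'$. If these sets exist, each irreducible component of $\{\det d_{W,Z}=0\}$ fails to dominate one of the two factors. Its equation then involves only $W$ or only $Z$.
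\end{proof}

Given $\beta\perp\gamma$, set $\sigma=-\langle\cdot,\gamma\rangle$. The roots $\beta_1,\dots,\beta_h$ in the $\sigma$-stable decomposition of $\beta$, ordered as in Theorem \ref{th:facts}(4), will be called the \emph{factors} of the pair. Each satisfies $\beta_j\perp\gamma$. For a real factor we have $\beta_j\circ\gamma=1$, since there is a dense orbit. For the others, (2) and (5) give $\beta_j\circ\gamma\ge2$. Thus $\beta\circ\gamma=1$ precisely when all factors are real.

\begin{lem}\label{lem:tame}
A Schubert problem is tame if and only if it has no wild factor. This is the case when $d(1)\le1$.
\end{lem}

\begin{proof}
By Theorem \ref{th:facts}(2) we have $c(s,t)=s\beta\circ t\gamma$. By (4) and (5), a real factor contributes $0$ to $d(s)$, an isotropic one contributes $sb_j$, and a wild one contributes $1-s^2\langle\beta_j,\beta_j\rangle$. The last number is at least $2$ for $s=1$, and it more than doubles when $s=2$.
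\end{proof}

\section{Specialization and the Existence of Solutions}

We work over an arbitrary continuous ring. Let $V$ be a space. A \emph{family} in $V$ is a sequence $\mathcal M=(\mathcal M_k)_{k\ge1}$, where $\mathcal M_k$ is a subspace of the space of $V$-valued polynomials in $t$ of degree less than $k$, and $\mathcal M_k+t\mathcal M_k\subset\mathcal M_{k+1}$. For $z\in\C$, let $\mathcal M_{k,j}(z)\subset V$ consist of the coefficients of $(t-z)^j$ in those elements of $\mathcal M_k$ which are divisible by $(t-z)^j$. We have
\[
\mathcal M_{k,j}(z)\subset\mathcal M_{k+1,j}(z)\cap\mathcal M_{k+1,j+1}(z),
\]
so these subspaces are directed upward. Denote their least upper bound by $\mathcal M(z)$.

\begin{lem}\label{lem:family}
For every $z\in\C$ we have $\dim\mathcal M(z)=\lim_k(\dim\mathcal M_k)/k$.
\end{lem}

\begin{proof}
Filtering by the order of vanishing at $z$ gives
\[
\dim\mathcal M_k=\sum_{j<k}\dim\mathcal M_{k,j}(z)\le k\dim\mathcal M(z).
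\]
For fixed $k_0$ and $j_0$, at least $k-k_0$ of the summands are at least $\dim\mathcal M_{k_0,j_0}(z)$. This number can be taken arbitrarily close to $\dim\mathcal M(z)$.
\end{proof}

\begin{prop}\label{prop:spec}
Let $X$ and $X^0$ be representations of the same dimension, and let $R$ be finite with $\Ext(R,X^0)=0$. Let $\mathcal N\subset\Hom(R,X^0)$ be a subspace, and let $Y^0$ be the image of $R\otimes\mathcal N$ in $X^0$. Then $X$ has a subrepresentation $Y$ such that
\[
\dim Y^0\le\dim Y\le\dim\mathcal N\cdot\dim R.
\]
\end{prop}

\begin{proof}
Realize $X$ and $X^0$ on the same spaces, and put $X(t)=(1-t)X+tX^0$. Let $V$ be the domain of $d_{R,X}$. Extend the quotient map $\Hom(R,X^0)\to\Hom(R,X^0)/\mathcal N$ to a map $q$ on $V$. The pencil $D_t=(d_{R,X(t)},q):V\to V'$ is onto for $t=1$, with kernel $\mathcal N$.

Let $\mathcal K_k$ be the space of polynomial solutions of $D_t\varphi(t)=0$ of degree less than $k$. Then
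\[
\dim\mathcal K_k\ge k\dim V-(k+1)\dim V'=k\dim\mathcal N-\dim V'.
\]
Since $\mathcal K(1)\subset\mathcal N$, Lemma \ref{lem:family} gives $\mathcal K(1)=\mathcal N$.

For each vertex $v$, the images $\mathcal Y_{v,k}$ of $R_v\otimes\mathcal K_k$ under evaluation form a family $\mathcal Y_v$ in $X_v$. We have $\mathcal Y_v(1)\supset Y^0_v$ and $\dim\mathcal Y_{v,k}\le\dim R_v\cdot\dim\mathcal K_k$. By Lemma \ref{lem:family}, the spaces $Y_v=\mathcal Y_v(0)$ satisfy the stated inequalities. Finally, $X(t)_a\mathcal Y_{ta,k}\subset\mathcal Y_{ha,k}$. Comparing the coefficients of lowest order at $0$ shows that $X_aY_{ta}\subset Y_{ha}$.
\end{proof}

\begin{cor}\label{cor:step}
Let $\delta\perp\gamma$ with $\delta$ a Schur root, let $b\ge1$ be an integer, and let $X$ have dimension $b\delta+\gamma$. If $\delta$ is real, $X$ has a subrepresentation of dimension $b\delta$. If $\delta$ is isotropic, it has subrepresentations with dimensions at least $b\delta$ and arbitrarily close to $b\delta$.
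\end{cor}

\begin{proof}
Fix a generic $Z\in\Rep(\gamma)$ and a space $V$ of dimension $1$. In the real case, let $R$ be exceptional of dimension $\delta$, and apply the proposition to $X^0=(R^{\oplus b}\oplus Z)\otimes V$ and $\mathcal N=\Hom(R,X^0)$.

In the isotropic case, choose generic $W_1,\dots,W_k\in\Rep(\delta)$. Then $W_i\perp Z$, $W_i\perp W_j$ for $i\ne j$, and $\dim\Ext(W_i,W_i)=1$. There is a finite projective representation $B$, depending only on $\delta$, which maps onto each $W_i$. By right exactness, some class in $\Ext(W_i,B)$ maps to a generator of $\Ext(W_i,W_i)$. These classes define an extension
\[
0\to B\to R\xrightarrow{\ \varphi\ }W_1\oplus\dots\oplus W_k\to0.
\]
The connecting maps $\Hom(B,W_j)\to\Ext(\bigoplus_iW_i,W_j)$ are onto, so $\Ext(R,W_j)=0$. We also have $\Ext(R,Z)=0$. Take a space $V'$ of dimension $b/k$, and set
\[
X^0=\Bigl(\bigoplus_iW_i\otimes V'\Bigr)\oplus(Z\otimes V),\qquad\mathcal N=\varphi\otimes V'.
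\]
The proposition gives $Y\subset X$ with $b\delta\le\dim Y\le b\delta+(b/k)\dim B$.
\end{proof}

\begin{thm}\label{th:quiver}
Let $\beta\perp\gamma$, and let $X$ have dimension $\beta+\gamma$. If $\beta\circ\gamma=1$, then $X$ has a subrepresentation of dimension $\beta$. If no factor is wild, it has subrepresentations with dimensions arbitrarily close to $\beta$.
\end{thm}

\begin{proof}
Set $\gamma_i=\sum_{j>i}b_j\beta_j+\gamma$, and note that $\beta_i\perp\gamma_i$. If all factors are real, Corollary \ref{cor:step} gives a subrepresentation of dimension $b_1\beta_1$ in $X$, then one of dimension $b_2\beta_2$ in the quotient, and so on. Taking preimages proves the first assertion.

The second is proved in the same way, except that the $i$th quotient $X'$ may have dimension slightly less than $\gamma_i$. In that case we continue the induction with $X'\oplus D$, where $D$ has zero maps and makes up the difference. We then project the resulting subrepresentation to $X'$, which changes its dimension by at most $\dim D$.
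\end{proof}

\section{Isotropic Factors and Invariant Projections}

Fix a Schubert problem with $c\ge2$, and let $\beta_w$ be its first factor which is not real. In this section we assume that $\delta=\beta_w$ is isotropic. The first step is to find a weight for which $\beta$ and $\gamma$ share a stable isotropic root.

\begin{prop}\label{prop:common}
There is a weight $\theta$ with the following properties. Generic representations of dimension $\alpha$ are $\theta$-semistable. Their stable decomposition $\alpha=\sum_ia_i\alpha_i$ has $\alpha_1$ isotropic, and $\beta=\sum_ix_i\alpha_i$ with $0<x_1<a_1$.
\end{prop}

\begin{proof}
All representations in this proof are finite. For $j<w$, let $R_j$ be exceptional of dimension $\beta_j$. Let $U\subset\Rep(\delta)$ be a dense open set of $\sigma$-stable representations $W_0$ such that $R_j\perp W_0$ for all $j<w$. Given $W_0\in U$, put $W^{w}=W_0$. For $j=w-1,\dots,1$, form the universal extension
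\[
0\to R_j\otimes\Ext(W^{j+1},R_j)^*\to W^{j}\to W^{j+1}\to0.
\]
We have $\Hom(W^{j+1},R_j)=0$, because $R_j$ is not among the $\sigma$-stable factors of $W^{j+1}$. Hence $W^j\perp R_j$, and by (\ref{eq:euler}) the dimension of $W^j$ does not depend on $W_0$. Set $W=W^1$ and $\theta=\langle\dim W,\cdot\rangle$.

The kernel of $W\to W_0$ is filtered by copies of the $R_j$, and $R_i\perp R_j$ for $i<j$. It follows that $W\perp R_j$ for all $j<w$. It also follows that
\begin{equation}\label{eq:mut}
\Hom(W,Z)\cong\Hom(W_0,Z),\qquad\Ext(W,Z)\cong\Ext(W_0,Z)
\end{equation}
whenever $R_j\perp Z$ for all $j<w$. In particular,
\begin{equation}\label{eq:extone}
\Ext(W,W)\cong\Ext(W,W_0)\cong\Ext(W_0,W_0)\cong\C.
\end{equation}

The $R_j$ are $\theta$-semistable. So are generic representations of dimension $\gamma$, or $\beta_j$ with $j\ge w$, by (\ref{eq:mut}) for a generic $W_0$. Theorem \ref{th:facts}(1) shows that a generic representation of dimension $\alpha$ has a filtration whose quotients are generic of dimensions $\beta_j$ (repeated $b_j$ times) and $\gamma$. It is therefore $\theta$-semistable, and its stable decomposition is the union of theirs. It will suffice to find a root which is not real and which occurs in the decompositions of both $\delta$ and $\gamma$. Such a root has multiplicity at least two in $\alpha$, so it is not wild.

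Shrink $U$ so that its elements are $\theta$-semistable, with stable factors of the generic dimensions. Choose a dense open set $U'\subset\Rep(\gamma)$ with the same property, whose elements also satisfy $R_j\perp Z$ for $j<w$. Fix a generic $Z'\in U'$, and shrink $U$ again so that $W_0\perp Z'$ for all $W_0\in U$. Since $\delta\circ\gamma\ge2$, Lemma \ref{lem:one} provides $W_0\in U$ and $Z\in U'$ with $\Hom(W_0,Z)\ne0$.

The corresponding $W$ is $\theta$-semistable. Every $\theta$-stable quotient $M$ of $W$ satisfies $\dim\Ext(W,M)=\dim\Hom(W,M)\ge1$. If $W$ mapped onto a direct sum of two stable representations, right exactness would contradict (\ref{eq:extone}). Thus $W$ has a unique maximal subobject in the semistable category. The stable quotient $M$ by this subobject is then a factor of every nonzero semistable quotient of $W$. It is therefore a factor of $W_0$, and by (\ref{eq:mut}) also of $Z$.

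If $\dim M$ were real, then $M$ would be a factor of $Z'$ as well, since it is determined by its dimension. As $W\perp Z'$, this would give $W\perp M$, which is false. So $\dim M$ is the required root.
\end{proof}

Apply Theorem \ref{th:facts}(6) to $\alpha_1$, and choose cocycles $\xi,\eta$ representing a basis of $\Ext(G_2,G_1)$. For an endomorphism $T$ of a space $V$, define a representation $F(T)$ on $(G_1\otimes V)\oplus(G_2\otimes V)$ by
\[
F(T)_a=\begin{bmatrix}(G_1)_a\otimes1&\xi_a\otimes1+\eta_a\otimes T\\0&(G_2)_a\otimes1\end{bmatrix}.
\]
The same formula defines finite representations $F(\lambda)$ for $\lambda\in\C$. By Theorem \ref{th:facts}(1), a generic representation of dimension $\alpha_1$ is isomorphic to one of these. Hence some $F(\lambda_0)$ is $\theta$-stable.

\begin{lem}\label{lem:stable}
Let $X=M\otimes V$ with $M$ finite and $\theta$-stable, or let $X=F(T)$, where $T-\lambda$ is invertible for every $\lambda\in\C$. Then every subrepresentation $Y\subset X$ satisfies $\theta(\dim Y)\le0$, with equality only if $\dim Y$ is a multiple of $\dim X$.
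\end{lem}

\begin{proof}
In the second case put $M=F(\lambda_0)$. Let $\psi$ be a weight with $\psi(\dim M)=0$. For small rational $\varepsilon$, the representation $M$ is semistable for $\theta'=\theta+\varepsilon\psi$. Choose $R\perp M$ as in Theorem \ref{th:facts}(3) for $\theta'$.

We claim that $\Hom(R,X)=0$. This is clear in the first case. In the second, $p(\lambda)=\det d_{R,F(\lambda)}$ is a nonzero polynomial, so $p(T)$ is invertible, and $d_{R,F(T)}$ is invertible by Cramer's rule. Thus $\Hom(R,Y)=0$, and (\ref{eq:euler}) gives $\theta'(\dim Y)\le0$. Taking $\varepsilon=0$ proves the inequality. In the case of equality, using both signs of $\varepsilon$ gives $\psi(\dim Y)=0$ for every such $\psi$.
\end{proof}

\begin{lem}\label{lem:kron}
If $F(T)$ has a subrepresentation $Y$ of dimension $x\alpha_1$, then $T$ has an invariant subspace of dimension $x$.
\end{lem}

\begin{proof}
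Let $0\to G_1\oplus G_1\to G\to G_2\to0$ be the extension with cocycle $(\xi,\eta)$. Then $G\perp G_1$, $\Hom(G,G_2)=\C$, and $\Ext(G,G_2)=0$. Both $\Hom(G_1,F(T))$ and $\Hom(G,F(T))$ are therefore identified with $V$. The morphisms corresponding to $v\in V$ are
\[
g\mapsto(g\otimes v,\,0),\qquad(g,g',g'')\mapsto(g\otimes v+g'\otimes Tv,\ g''\otimes v).
\]
Consider the subspaces $V_1=\Hom(G_1,Y)$ and $V_2=\Hom(G,Y)$ of $V$. Restricting to the two copies of $G_1$ shows that $V_2+TV_2\subset V_1$. Since $\langle\dim G_1,\alpha_1\rangle=\langle\dim G,\alpha_1\rangle=1$, both subspaces have dimension at least $x$ by (\ref{eq:euler}). Now $Y$ contains $G_1\otimes V_1$, and its image in $G_2\otimes V$ contains $G_2\otimes V_2$. Hence
\[
x(\dim G_1+\dim G_2)\ge\dim V_1\cdot\dim G_1+\dim V_2\cdot\dim G_2.
\]
Both dimensions thus equal $x$, and $V_1=V_2$ is invariant.
\end{proof}

\begin{thm}\label{th:iso}
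Assume that the first factor which is not real is isotropic, and that the problem is solvable in a II$_1$ factor $\A$. Then there is a nonzero projection $e\in\A$ such that every operator in $e\A e$ has an invariant projection in $e\A e$ other than $0$ and $e$.
\end{thm}

\begin{proof}
We use the notation of Proposition \ref{prop:common}. Since $a_1\alpha_1\le\alpha$, we have $a_1\le n$, so we can choose $e$ with $\tau(e)=a_1$. Suppose that $T\in e\A e$ has no nontrivial invariant projection, and let it act on $e\U$. Each $T-\lambda$ has zero kernel, and is therefore invertible on $e\U$.

For $i>1$, choose a $\theta$-stable $M_i\in\Rep(\alpha_i)$ and a space $V_i$ of dimension $a_i$. The representation
\[
X=F(T)\oplus\bigoplus_{i>1}M_i\otimes V_i
\]
has dimension $\alpha$. By Lemma \ref{lem:dict}, it has a subrepresentation $Y$ of dimension $\beta$. Filter $Y$ by its intersections with the partial sums. The successive quotients $Y_i$ embed in the summands of $X$, and $\sum_i\theta(\dim Y_i)=\theta(\beta)=0$. By Lemma \ref{lem:stable}, $\dim Y_i$ is a multiple of $\alpha_i$ for each $i$. The $\alpha_i$ are linearly independent, so $\dim Y_1=x_1\alpha_1$. Lemma \ref{lem:kron} now gives an invariant projection of trace $x_1$, and $0<x_1<a_1$. This is a contradiction.
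\end{proof}

\section{Wild Factors and Continuous Geometries}

Assume now that $\beta_w$, the first factor which is not real, is wild. We will construct a continuous ring in which every element is a limit of rational expressions in a generic representation. Such expressions vary slowly under perturbations of small rank, and a dimension count will show that approximate solutions cannot do so. We begin with a lemma whose proof uses an argument of H.~Flanders \cite{Fl}.

\begin{lem}\label{lem:dense}
Let $\mathcal L\subset\Rep(y)$ be an irreducible subvariety of codimension $e$. A generic element of $\Rep(y)$ differs from an element of $\mathcal L$ by maps of rank at most $2\sqrt e+1$.
\end{lem}

\begin{proof}
We may assume that $e>0$. View the conormal space $N$ of $\mathcal L$ at a smooth point as a space of block diagonal matrices, with one block for each arrow. As long as some vector $v$ satisfies $\dim Nv\ge\sqrt e$, replace $N$ by $\{\xi\in N:\xi v=0\}$. This happens at most $\sqrt e$ times. Then choose $v$ with $\dim Nv<\sqrt e$ maximal. If $\xi\in N$ and $\xi v=0$, the range of $\xi$ lies in $Nv$. Indeed, $\xi v'\notin Nv$ would imply $\dim N(v+tv')>\dim Nv$ for small $t\ne0$. Choose fewer than $\sqrt e$ functionals which separate the points of $Nv$.

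We have found at most $2\sqrt e+1$ vectors and functionals such that no nonzero conormal matrix annihilates all of them. The annihilator of the matrices which do so is a linear subspace $\Lambda\subset\Rep(y)$, consisting of maps of rank at most $2\sqrt e+1$. Together with the tangent space of $\mathcal L$ it spans $\Rep(y)$. Hence $\mathcal L+\Lambda$ contains a dense open set.
\end{proof}

\begin{thm}\label{th:wild}
If the first factor which is not real is wild, then over some continuous ring there is a representation of dimension $\alpha$ with no subrepresentation of dimension $\beta$.
\end{thm}

\begin{proof}
\emph{Step 1: reductions.} Write $\beta=\beta'+\beta''$, where $\beta'=\sum_{j\le w}b_j\beta_j$. Generic representations of dimensions $\beta'$ and $\beta''$ are filtered by generic ones of dimensions $\beta_j$, and $\beta_i\circ\beta_j=1$ for $i\le w<j$. Lemma \ref{lem:one} gives $\beta'\circ\beta''=1$. By Theorem \ref{th:quiver}, every representation of dimension $\beta$ contains one of dimension $\beta'$. It therefore suffices to exclude subrepresentations of dimension $\beta'$, and we replace $\beta,\gamma$ by $\beta',\gamma+\beta''$.

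The new $\beta$ is still nondecreasing along the arms, because a generic representation of the old dimension has injective maps. Its zeros thus form initial segments of the arms, and we delete these vertices. With $\pi=(1,\dots,1)$ we now have $\beta\ge\pi$, and $\langle x,\pi\rangle=x_o$ for all $x$. We also have $(\beta_w)_o>0$, since Schur roots supported on an arm are real.

Choose generic $M_j\in\Rep(\beta_j)$ for $j\le w$, and $Z_0\in\Rep(\gamma)$ with $M_j\perp Z_0$ for all $j\le w$. Set $Y_0=\bigoplus_jM_j^{\oplus b_j}$. Let $\mathcal C$ be the convex cone generated by the dimensions of quotients of the $M_j$. Each $M_j$ is stable for the old weight $\sigma$ and semistable for $-\langle\cdot,\beta''\rangle$, so it is stable for the new weight. Hence
\begin{equation}\label{eq:cone}
\langle\nu,\gamma\rangle\le0\ \text{ for }\nu\in\mathcal C,\quad\text{with equality only if }\nu=\sum_{j\le w}x_j\beta_j,\ x_j\ge0.
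\end{equation}

\emph{Step 2: the ring.} The integers $M$ and $N$ will range over the factorials. Let $K_M$ be the field of rational functions on $\Rep(M\alpha)$, and let $\mathcal R$ be the algebraic ultraproduct of the rings $\operatorname{Mat}_M(K_M)$ along a free ultrafilter. The generic points of the spaces $\Rep(M\alpha)$ define a representation $\mathbf X$ on the modules $\mathcal R^{\alpha_v}$.

Using nested systems of matrix units, write $\mathcal R=\operatorname{Mat}_N(\mathcal R_N)$. The entries of $\mathbf X$ in $\mathcal R_N$ are represented by generic matrices of size $M/N$. By Amitsur's theorem, generic matrices generate a division algebra \cite[Chapter 3]{Row}. These entries therefore generate over $\C$ a division subring $D_N\subset\mathcal R_N$. The rings $\operatorname{Mat}_N(D_N)$ increase with $N$, because a simple artinian subring is closed under inverses. Their union has a unique rank function, and its completion is a continuous ring $\U$ \cite[Chapter 19]{Good}. We normalize $\dim\U=1$ and regard $\mathbf X$ as a representation over $\U$.

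Suppose that $\mathbf X$ has a subrepresentation of dimension $\beta$, and fix a small $\varepsilon>0$. Choose matrices whose column spaces are its components, and approximate them in rank by matrices over some $\operatorname{Mat}_N(D_N)$. The new column spaces generate a subrepresentation over $D_N$ whose dimension is within $\varepsilon N$ of $N\beta$. This subrepresentation is described by finitely many rational expressions and identities between them, and these remain valid for generic matrices of infinitely many sizes. For infinitely many $M$ we thus obtain a dense open set $\Omega\subset\Rep(M\alpha)$ and, for $X\in\Omega$, a subrepresentation $\Phi(X)\subset X$. It depends regularly on $X$, and it has a constant dimension $y$ with $|y-M\beta|\le\varepsilon M$.

The rank of a difference is subadditive under sums and products, and $\rk(A^{-1}-B^{-1})=\rk(A-B)$. There is therefore a constant $L$, independent of $M$, such that
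\begin{equation}\label{eq:lip}
\dim\bigl(\Phi(X)_v\cap\Phi(X')_v\bigr)\ge y_v-L\max_a\rk(X_a-X'_a),\qquad X,X'\in\Omega.
\end{equation}
Put $z=M\alpha-y$. The constants implied in $O(\cdot)$ below depend only on the Schubert problem. For instance, $\langle y,z\rangle=O(\varepsilon M^2)$. From here on, the representations we consider are finite.

\emph{Step 3: interpolation.} For $0\le k\le M/2$, let $\mathcal P_k$ be the variety of triples $(X,X',f)$ of the following kind. We have $X\in\Rep(M\alpha)$, and $f$ consists of surjections $f_v:X_v\to\C^k$ satisfying $f_{ha}X_a=f_{ta}$. With $H_v=\ker f_v$, we have
\[
X'_a=X_a+B_af_{ta}\quad\text{for some maps }B_a:\C^k\to H_{ha}.
\]
This variety is irreducible and symmetric in $X$ and $X'$. The spaces $H_v$ form a subrepresentation $H$ on which $X$ and $X'$ agree.

At a generic point of $\mathcal P_k$, the representation $X$ is generic, so its maps are injective, and $f_o$ is generic for the given $X$. Thus each $f_v$ maps the component of $Y=\Phi(X)$ onto $\C^k$. The same holds for $Y'=\Phi(X')$. Set
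\[
A=Y\cap Y'\cap H,\qquad\nu=\nu(k)=y-\dim A,\qquad\mu=\nu-k\pi\ge0.
\]
Then $Y/A$ is a quotient of $Y$ of dimension $\nu$, and $(Y'\cap H)/A$ is a subrepresentation of $X/Y$ of dimension $\mu$.

Take a generic point of $\mathcal P_{k+1}$, and delete the last row of each $f_v$ and the last column of each $B_a$. This gives a point $(X,X'',f'')\in\mathcal P_k$ with $X''\in\Omega$ and $\rk(X'_a-X''_a)\le1$. The dimension of an intersection is smallest at generic points, so (\ref{eq:lip}) yields $\nu(k+1)\le\nu(k)+(L+1)\pi$. We also have $\nu(0)=0$ and $|\nu(k)|\ge k$. Given $0<\rho<1/4$, we can therefore fix $k$ such that
\begin{equation}\label{eq:window}
\rho M\le|\nu|\le\rho M+(L+1)|\pi|.
\end{equation}

\emph{Step 4: a dimension count.} We claim that
\begin{equation}\label{eq:count}
\langle y,z\rangle+\langle y-\nu,\mu\rangle+\langle\nu,z\rangle\ge0.
\end{equation}
All choices of $f$ are equivalent under change of bases, so we fix one. The pairs $(X,X')$ then form an affine space. Its generic element has subrepresentations $Y,Y'$ of dimension $y$ which map onto $\C^k$ at each vertex and satisfy $\dim(Y\cap Y'\cap H)=y-\nu$.

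At a vertex $v$, the successive choices of $Y_v$, of $A_v\subset Y_v\cap H_v$, and of $Y'_v\supset A_v$ depend on at most
\[
y_vz_v+(y-\nu)_v\mu_v+\nu_vz_v
\]
parameters. For an arrow $a$, the pair $(X_a,X'_a)$ is a single linear map, defined on two copies of $X_{ta}$ glued along $H_{ta}$. Its values are prescribed modulo $H_{ha}$, and are otherwise free. In the glued space, $Y_{ta}$ and $Y'_{ta}$ meet exactly in $A_{ta}$. Moreover, $H_{ha}$ maps onto the quotients of $X_{ha}$ by $Y_{ha}$ and by $Y'_{ha}$. Hence the inclusions
\[
X_aY_{ta}\subset Y_{ha},\qquad X_aA_{ta}\subset A_{ha},\qquad X'_aY'_{ta}\subset Y'_{ha}
\]
impose, successively, $y_{ta}z_{ha}$, $(y-\nu)_{ta}\mu_{ha}$, and $\nu_{ta}z_{ha}$ independent affine conditions. The total number of conditions cannot exceed the total number of parameters, and this is (\ref{eq:count}).

\emph{Step 5: $Y$ and $X/Y$ are almost generic.} The representations of dimension $y$ which have a quotient of dimension $\nu$ form a closed irreducible set $\mathcal L\subset\Rep(y)$, say of codimension $e$. The pairs consisting of an element of $\Rep(M\alpha)$ and a subrepresentation isomorphic to an element of $\mathcal L$ form a variety of dimension $\dim\Rep(M\alpha)+\langle y,z\rangle-e$. This variety dominates $\Rep(M\alpha)$, so $e\le\langle y,z\rangle=O(\varepsilon M^2)$.

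By Lemma \ref{lem:dense}, a generic element of $\Rep(y)$ differs from an element of $\mathcal L$ by maps of rank $O(\sqrt\varepsilon M+1)$. Passing to the subrepresentation generated by the kernel of the given quotient, we see that it has a quotient whose dimension is within $O(\sqrt\varepsilon M+1)$ of $\nu$. Having a quotient of a given dimension is a closed condition, so the same is true of every element of $\Rep(y)$. We apply this to the direct sum of $\lfloor(1-\varepsilon)M\rfloor$ copies of $Y_0$ and a representation with zero maps. It follows that
\begin{equation}\label{eq:near}
\operatorname{dist}(\nu,\mathcal C)=O(\sqrt\varepsilon M+1).
\end{equation}
The same argument applies to $X/Y$ and its subrepresentation of dimension $\mu$, with $Z_0$ in place of $Y_0$. Since $Z_0$ is semistable for each weight $\langle\beta_j,\cdot\rangle$, we obtain
\begin{equation}\label{eq:near2}
\langle\beta_j,\mu\rangle\le O(\sqrt\varepsilon M+1),\qquad j\le w.
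\end{equation}

\emph{Step 6: conclusion.} Divide $\nu$, $\mu$, and $k$ by $\rho M$. Passing to subsequences, let $M\to\infty$, then $\varepsilon\to0$, and finally $\rho\to0$. By (\ref{eq:window})--(\ref{eq:near2}), the limits $\bar\nu$, $\bar\mu=\bar\nu-\kappa\pi$, and $\kappa\ge0$ satisfy
\[
|\bar\nu|=1,\qquad\bar\nu\in\mathcal C,\qquad\langle\beta_j,\bar\mu\rangle\le0\quad(j\le w),\qquad
\langle\beta,\bar\mu\rangle+\langle\bar\nu,\gamma\rangle\ge0.
\]
In view of (\ref{eq:cone}), this forces $\langle\beta_j,\bar\mu\rangle=0$ for all $j\le w$, and $\bar\nu=\sum_{j\le w}x_j\beta_j$ with $x_j\ge0$. Thus
\[
\langle\beta_j,\bar\nu\rangle=\kappa(\beta_j)_o,\qquad j\le w.
\]
For $j=w$ the left side is nonpositive, because $\langle\beta_w,\beta_i\rangle\le0$ for all $i\le w$. Hence $\kappa=0$. If $j$ is the least index with $x_j>0$, we then have $0=\langle\beta_j,\bar\nu\rangle=x_j\langle\beta_j,\beta_j\rangle$. This is impossible, since none of $\beta_1,\dots,\beta_w$ is isotropic.
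\end{proof}

\section{Proof of the Main Results and Examples}

Theorem \ref{th:exist} follows from Theorem \ref{th:quiver} and Lemmas \ref{lem:dict} and \ref{lem:tame}. These results hold over every continuous ring, so they also give the sufficiency of $c=1$ in Theorems \ref{th:converse} and \ref{th:geom}.

For the necessity we use \cite[Theorem 1.1]{Chan}: \emph{every II$_1$ factor with separable predual contains an operator whose only invariant projections in the factor are $0$ and $1$.} The hyperfinite case is due to \cite{OpenAI}. If $c\ge2$, some factor of the problem is not real. When the first such factor is isotropic, Theorem \ref{th:iso} shows that the problem is solvable in no II$_1$ factor with separable predual. This is always the case for a tame problem, and Theorem \ref{th:converse} follows. When that factor is wild, Theorem \ref{th:wild} and Lemma \ref{lem:dict} show that the problem is not solvable in the geometry of $\operatorname{Mat}_n(\U)$. The two cases together prove Theorem \ref{th:geom}.

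It remains to prove Corollary \ref{cor:small}. If $c=2$, then $c(1,t)=t+1$ by a theorem of C.~Sherman \cite[Theorem 1.1]{Sher}, first proved for three flags by C.~Ikenmeyer \cite{Ike}. If $m=3$ and $r\le3$, then $c(1,t)$ counts integer hives \cite{KT} with at most one interior entry, and this entry lies in an interval of length $O(t)$. In both cases $d(1)\le1$, so the problem is tame. Finally, the map $P\mapsto1-P$ turns a problem into one on projections of trace $n-r$, with the same intersection number \cite[Section 2]{BCDLT}. It preserves exact and approximate solvability, because
\[
\tau((1-P)\wedge(1-E_j))=n-r-j+\tau(P\wedge E_j).
\]
This covers the case $n-r\le3$.

Every intersection number occurs among the tame problems. For $n=3k$ and $I_1=I_2=I_3=\{k,2k,3k\}$, the three diagrams have rows $2k-2,k-1,0$, and $c(1,t)=(k-1)t+1$. In particular, $c=k$. The case $k=2$ is the example of \cite{CD,BCDLT}.

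For a wild problem, take $n=5$, $m=6$, and $I_p=\{3,5\}$ for all $p$. We are asking for a projection of trace $2$ which meets each of six given projections of trace $3$ in trace at least $1$. Here $c=5$, and $d(s)=2s^2+1$ is the dimension of the moduli space of six subspaces of dimension $s$ in $\C^{2s}$. By Theorem \ref{th:geom}, this problem is not solvable in some continuous geometry. We do not know whether it is solvable, or even approximately solvable, in every II$_1$ factor.

\end{document}
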